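\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Can DLA Be a Self-Affine Fractal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two-dimensional DLA does not grow as a self-affine
fractal, a conclusion which Hegger and Grassberger had drawn from
simulations. The fraction of particles around which the growing cluster
obeys self-affine scaling laws vanishes algebraically with its mass.
This holds for growth from a point and from a line, off lattice and on
the square lattice, and whatever the length at which self-affinity is
supposed to set in. If scaling is required only of the finished cluster,
down to the particle size, we prove that an anisotropy exponent $z>1$
and a local dimension $1<D<2$ must satisfy $z\le D-1/2$.
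\end{abstract}

\newpage

Forty-five years after its introduction \cite{ws}, diffusion limited
aggregation (DLA) has yielded few theorems. Kesten showed that a planar
cluster of $n$ particles has radius $O(n^{2/3})$ \cite{kesten}, and
Losev and Smirnov derived this exponent anew with the help of Makarov's
theorem on harmonic measure \cite{ls,makarov}. Dembo and Junge recently
proved that the boundary of a lattice cluster grows linearly with $n$
\cite{dj}. None of these results concerns the shape of the branches.

An old question is whether the length and the width of a branch scale
with the same exponent. Meakin and Vicsek measured different exponents
for radial and tangential correlations \cite{mv}, and self-affinity was
also reported for deposition onto a line (DLD) \cite{mkv,evertsz}.
Hegger and Grassberger \cite{hg} disputed it. In off-lattice simulations
of DLD they found that the mean cosine of the angle between a walker's
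last step and the normal to the substrate decays like $n^{-0.23\pm0.03}$,
and they concluded that DLA is not self-affine. Lam found a similar
decay in radial geometry \cite{lam}.

This evidence leaves two gaps. It rests on the extrapolation of a slow
decay. Moreover, a vanishing mean cosine does not by itself exclude
elongated branches: walkers falling onto a comb of long, widely spaced
vertical needles stick almost always to their sides.

Below we exclude self-affine growth by a proof, which covers also radial
clusters, the square lattice, and self-affinity setting in only at a
large crossover length. We also obtain an anisotropic counterpart of
Kesten's bound. We know of no earlier rigorous result of either kind.

Let us first recall what self-affinity entails. Suppose that the cluster
is statistically invariant under
$(x_\perp,x_\parallel)\to(\lambda x_\perp,\lambda^z x_\parallel)$ with
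$z>1$, and that its density correlation decays like
\begin{equation}
 \bigl(|x_\perp|+|x_\parallel|^{1/z}\bigr)^{D-2}. \label{corr}
\end{equation}
We call it a fractal if $1<D<2$. A disc of radius $\rho$ then holds the
mass $\rho^D$. A branch of width $\rho$ has length $\rho^z$ and mass
$\rho^d$, where
\[
 d=D+z-1 ,
\]
and so a branch which has reached the length $\rho$ has mass
$\rho^{d/z}$. Our definition will consist of these three laws. Each is
required only as a one-sided bound, only up to a small power of $n$, and
only on a part of the cluster.

We treat four models together. DLA takes place in the plane, and DLD on
a cylinder whose circumference $L$ is any function of $n$ with
$1\le L\le n$. Walkers are Brownian, or simple random walks on the
square lattice. Particles have diameter 1, and $B(x,r)$ is a closed
disc. We start from $K_0=B(0,1)$ in DLA and from the lower half cylinder
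in DLD. The center $x_{k+1}$ of the next particle is the point where a
walker from infinity first hits $K_k$, and
$K_{k+1}=K_k\cup B(x_{k+1},1)$. The conditional law $\omega_k$ of
$x_{k+1}$ is the harmonic measure of $K_k$. We stop at $x_n$.

The {\it parent} of a particle is the older particle, seed or substrate
which it touches. On the lattice, ties are broken by any fixed rule. A
{\it piece} is a set of particles connected by parent links, for
instance a branch. Its oldest member is its {\it root}. Every other
member descends from the root along a line lying in the piece.

Fix $a>0$. We allow any inner cutoff $r_0\ge1$ and any unit of mass
$m_0\ge1$, with $r_0n^a\le L$ in DLD. In the following conditions on a
set $G$ of particles, lengths are in units of $r_0$, the {\it mass} of a
set is its number of particles divided by $m_0$, and $N=n/m_0$. Each
condition is to hold for all $1\le\rho\le n^a$.
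\begin{itemize}
\item[(S1)] The mass of the cluster within distance $\rho$ of any
particle of $G$ is at most $n^\eps\rho^D$.
\item[(S2)] $G$ is covered by at most $n^\eps N\rho^{-d}$ pieces, each
of which fits into a rectangle with sides $n^\eps\rho$ and
$n^\eps\rho^z$. The orientations of the rectangles are arbitrary.
\item[(S3)] If $q$ belongs to one of these pieces (of any scale) and has
a descendant $q'$ at distance at least $\rho$, then the mass arriving in
$B(q,3\rho)$ after $q$, and no later than $q'$, is at least
$n^{-\eps}\rho^{D_*}$, where $D_*=d/z$.
\end{itemize}
Conditions (S1) and (S2) describe the finished cluster. Condition (S3)
holds if branches obey the same relation between mass and length while
they grow. For $z=1$ all three are the usual laws of a self-similar
cluster.

\begin{theorem}
Let $1<D<2$, $z>1$ and $a>0$. There is an $\eps>0$ such that in each of
the four models, for large $n$ and with probability at least $1-n^{-2}$,
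every set $G$ which satisfies {\rm (S1)--(S3)} for some $r_0,m_0$ has
fewer than $n^{1-\eps}$ particles.
\end{theorem}

\begin{theorem}
If in addition $z>D-1/2$, the same holds for every set $G$ which
satisfies only {\rm (S1)} and {\rm (S2)}, with $r_0=m_0=1$.
\end{theorem}

The mechanism is the following. By Makarov's theorem, a typical walker
sticks at a place where a disc of radius $\rho$ collects a flux
proportional to $\rho$. We shall deduce that a typical branch of width
$\rho$ is completed in a time $\rho^{D-1}$. It grows alongside older
parts of the cluster, so the flux into a disc of radius $\rho$ at its
tip is not enhanced. Each advance by $\rho$ therefore takes a time
$\rho^{D_*-1}$, and $\rho^{z-1}$ advances are needed. This requires
\begin{equation}
 z\le 1+D-D_* . \label{main}
\end{equation}
Balancing the flux at a tip against its speed is an idea of Turkevich
and Scher \cite{ts} and of Kesten. What is new is the control of the age
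of a typical branch, and of the flux along its whole path.

\medskip

We need three lemmas, which adapt known tools. In them lengths are in
particle diameters, and $c,C$ are positive absolute constants. We call
$(x,r)$ {\it admissible} if $r\ge1$ and $100r\le|x|$ (DLA) or
$100r\le L$ (DLD). We use Beurling's estimate: a walker starting within
distance $s$ of a connected set of diameter at least $r$ travels a
distance $r$ without hitting it with probability at most $C(s/r)^{1/2}$.
On the lattice this holds for $s\ge1$ \cite{kesten2}. The other lattice
estimates we use are in Chapter 6 of \cite{ll}.

\begin{lemma}
If $x\in K_j$, $(x,r)$ is admissible and $k\ge j$, then
\begin{align}
 \omega_k(B(x,r))&\le C\,\omega_j(B(x,4r)), \label{mono}\\
 \omega_j(B(x,1))&\le Cr^{-1/2}\,\omega_j(B(x,2r)). \label{beur}
\end{align}
\end{lemma}

\begin{proof}
Let $u_k\ge0$ be the Green function with pole at infinity, vanishing on
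$K_k$ and normalized by $\Delta u_k=\omega_k$. By the maximum principle
it decreases with $k$. Let $U_k(s)$ be its maximum on $B(x,s)$.
Integrating $\Delta u_k$ against a cutoff function gives
\begin{equation}
 \omega_k(B(x,s))\le CU_k(2s), \label{cut}
\end{equation}
where $s\ge1$ on the lattice. Since $K_j$ is connected and extends
beyond $B(x,10r)$, Beurling's estimate gives
$U_j(s)\le C(s/r)^{1/2}U_j(r)$ for $s\le r$. Hence
\begin{equation}
 \omega_j(B(x,s))\le C(s/r)^{1/2}U_j(r),\qquad s\le r/2. \label{small}
\end{equation}

Consider the harmonic function in $B(x,2r)$ with the boundary values of
$u_j$. It dominates $u_j$. As $u_j(x)=0$, its value at $x$ is
$\int g(x,y)\,\omega_j(dy)$, where $g$ is the Green function of the
disc. By Harnack's inequality, $U_j(r)$ is at most $C$ times this
integral. Now $g(x,y)\le C\log(4r/|x-y|)$, with $|x-y|$ replaced by
$\max(1,|x-y|)$ on the lattice. We split the integral at
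$|x-y|=\lambda r$ and use (\ref{small}) on dyadic annuli in the inner
part. (On the lattice no splitting is needed if $\lambda r<1$.) This
yields
\[
 U_j(r)\le C\log(1/\lambda)
 \left[\lambda^{1/2}U_j(r)+\omega_j(B(x,2r))\right].
\]
Taking $\lambda$ small we get $U_j(r)\le C\omega_j(B(x,2r))$, and
likewise with $2r$ in place of $r$. Then (\ref{mono}) follows from
(\ref{cut}) and $U_k\le U_j$, while (\ref{beur}) follows from
(\ref{small}) if $r\ge2$ and is trivial otherwise.
\end{proof}

Put $\Gamma_k=L/2\pi$ in DLD. In DLA let $\Gamma_k$ be the logarithmic
capacity of $K_k$, where on the lattice we draw in the bonds between
neighboring sites of $K_k$. Then $c\le\Gamma_k\le n+1$. The diameter of
a connected set is at most four times its capacity, so admissible radii
at points of $K_k$ are smaller than $\Gamma_k/10$. Given $0<\eta<1$, we
call $x_{k+1}$ {\it typical} if
\begin{equation}
 n^{-\eta}\,r/\Gamma_k\le\omega_k(B(x_{k+1},r))\le n^{\eta}\,r/\Gamma_k
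 \label{typ}
\end{equation}
whenever $(x_{k+1},r)$ is admissible. The next lemma is a quantitative
form of Makarov's theorem. Its transfer to the lattice follows an idea
of Lawler \cite{lawler}.

\begin{lemma}
For large $n$, any $k<n$ and any $K_k$, the conditional probability that
$x_{k+1}$ is not typical is at most $n^{-c\eta^2}$.
\end{lemma}

\begin{proof}
We drop the index $k$. For small fixed $\kappa>0$ we construct a measure
$\omega'\le\omega$ of total weight at least $1-n^{-c\kappa^2}$ such
that, for all $1\le r\le\Gamma/2$,
\begin{itemize}
\item[(a)] $\omega'$ is carried by at most $n^{C\kappa}\Gamma/r$ discs
of radius $r$;
\item[(b)] every disc of radius $r$ has $\omega'$-measure at most
$n^{C\kappa}r/\Gamma$.
\end{itemize}

We begin with Brownian walkers. Let $f$ map the punctured unit disc
conformally onto the exterior of $K$, with $f(0)=\infty$. It extends
continuously to the unit circle and maps the uniform measure there to
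$\omega$. We have $|f'(w)|=\Gamma|w|^{-2}|e^{b(w)}|$ in DLA and
$|f'(w)|=\Gamma|w|^{-1}|e^{b(w)}|$ in DLD, with $b$ analytic in the disc
and $b(0)=0$. Koebe's distortion theorem for $|w|\ge1/2$, and the
maximum principle for $|w|\le1/2$, give
$\|b\|:=\sup(1-|w|^2)|b'(w)|\le C$. For such functions Makarov's
inequality \cite[Theorem 8.9]{pomm} states that
\[
 \frac1{2\pi}\int_0^{2\pi}|b(te^{i\phi})|^{2m}d\phi
 \le m!\,\|b\|^{2m}\Bigl(\log\frac1{1-t^2}\Bigr)^m,
 \qquad m=1,2,\dots
\]
By summing the exponential series, the fraction of the circle
$|w|=1-2^{-j}$ on which $|b|>v$ is at most $2e^{-cv^2/j}$. Call a point
$\zeta$ of the unit circle {\it good} if
$|b((1-2^{-j})\zeta)|\le\kappa\log(n2^j)$ for all $j\ge1$. The other
points have measure at most $\sum_j2(n2^j)^{-c\kappa^2}$. We let
$\omega'$ be the image of the uniform measure restricted to the good
points. It has the required weight.

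If $\zeta$ is good and $s\le1/2$, then
\[
 c\,\Gamma(s/n)^\kappa\le|f'|\le C\,\Gamma(n/s)^\kappa
\]
at $(1-s)\zeta$, and on the disc $W$ of radius $s/4$ around this point.
Now take $s=r/\Gamma\ge1/(n+1)$. The image $f(W)$ has area at least
$cr^2n^{-4\kappa}$. By integration along the radius it lies within
$Crn^{2\kappa}$ of $f(\zeta)$. Divide the circle into arcs with lengths
between $s$ and $2s$. Integrating also along $|w|=1-s$, we see that the
good points of one arc have images within $Crn^{2\kappa}$ of each other.
This proves (a). For (b), choose one $W$ for each arc containing a good
point mapped into the given disc. These $W$ have bounded overlap and $f$
is injective. By comparing areas, there are at most $Cn^{8\kappa}$ such
arcs.

On the lattice we apply this construction to $K$ with its bonds drawn
in. It is then enough to couple the hitting points of the two kinds of
walkers to within $Cn^\kappa$, except with probability $n^{-c\kappa}$.
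Indeed, the law of the lattice hitting point, restricted to the event
that the coupling succeeds and that the Brownian point comes from a good
$\zeta$, inherits (a) and (b) with a larger $C$.

The coupling is trivial if $K$ has diameter below $n^\kappa$. Otherwise,
in DLD we start the walkers at height $n^2$, with uniformly distributed
abscissas differing by at most 1. In DLA we start both at $(n^2,0)$ and
make the region $|x|\ge n^4$ absorbing as well. Except with probability
$O(1/n)$, both are absorbed by time $n^{10}$, and by strong
approximation \cite[Theorem 7.1.1]{ll} they can be kept within
$\log^2n$ of each other up to that time. For each walker, consider the
time interval from its first approach to within $2\log^2n$ of the
absorbing set until its absorption. By Beurling's estimate it moves less
than $n^\kappa$ during this interval, except with probability
$n^{-c\kappa}$. The two intervals overlap, so the points of absorption
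are within $5n^\kappa$ of each other.

This settles DLD. In DLA we condition on absorption at $K$, which has
probability at least $c$. For either walker, the hitting distribution of
$K$ from any point with $|x|\ge n^2$ is within $O(n^{-1}\log n)$ of its
harmonic measure in total variation (by the Poisson kernel, or by
\cite[Proposition 6.6.1]{ll}). Applying this at the starting point and
in the outer region shows that the same is true of the conditioned
distribution. This gives the coupling.

It remains to deduce (\ref{typ}). Take for $\kappa$ a small constant
times $\eta$, so that $C\kappa\le\eta/4$ in (a) and (b), and fix $r$.
The measure $\omega'$ is carried by $Cn^{\eta/4}\Gamma/r$ discs of
radius $r/2$. Those with $\omega$-measure below $n^{-\eta/2}r/\Gamma$
have total weight at most $Cn^{-\eta/4}$, and in the others every $x$
has $\omega(B(x,r))\ge n^{-\eta/2}r/\Gamma$. Next, cover the space by
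discs $Q$ of radius $r$ whose doubles $2Q$ have bounded overlap. If some
$x\in Q$ has $\omega(B(x,r))>n^{\eta/2}r/\Gamma$, then
$\omega'(Q)\le n^{-\eta/4}\omega(2Q)$ by (b). Such discs again have
total $\omega'$-measure at most $Cn^{-\eta/4}$. Summing over the
$O(\log n)$ dyadic values of $r$ completes the proof.
\end{proof}

\begin{lemma}
For large $n$, the following hold with probability at least $1-n^{-2}$.
\begin{itemize}
\item[\rm(i)] For all $j<k\le n$ and all integers $R\le n$, the number
$X$ of the particles $x_{j+1},\dots,x_k$ in $B(x_j,R)$ and the sum
$S=\sum_{i=j}^{k-1}\omega_i(B(x_j,R))$ satisfy
$X\le2S+2\log^2n$ and $S\le2X+2\log^2n$.
\item[\rm(ii)] At most $2n^{1-c\eta^2}+2\log^2n$ particles are not
typical.
\item[\rm(iii)] If $(x_j,2r)$ is admissible and $x_k$ is a descendant of
$x_j$ at distance at least $r$, then at least $cr^{3/2}/\log^3n$ of the
particles $x_{j+1},\dots,x_k$ lie in $B(x_j,3r)$.
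\end{itemize}
\end{lemma}

\begin{proof}
If $X$ counts successive events and $S$ is the sum of their conditional
probabilities, then $e^{X-2S}$ and $e^{S/2-X}$ are supermartingales.
Markov's inequality and a union bound give (i), and with Lemma 2 they
give (ii).

Part (iii) is a local version of Kesten's counting argument. It is
trivial for $r\le2\log^2n$, so it suffices to treat integers
$r\ge\log^2n$. Number the particles which arrive in $B(x_j,3r)$ after
$x_j$. Whatever the past, (\ref{beur}) shows that the next of them is a
child of a prescribed particle in $B(x_j,r)$ with probability at most
$Cr^{-1/2}$. The line from $x_j$ to $x_k$ has at least $r$ links, and
the first $r$ lie in $B(x_j,r)$. The probability that the first $M$
arrivals contain such a chain is at most
\[
 \binom Mr(Cr^{-1/2})^r\le(eCMr^{-3/2})^r,
\]
which is below $2^{-r}$ for $M\le cr^{3/2}$. We sum over $j$ and $r$.
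\end{proof}

We now turn to the theorems. Inequality (\ref{main}) is violated in both
cases. In Theorem 1 this is because
\[
 z-1-D+d/z=(z-1)(z+1-D)/z>0 .
\]
In Theorem 2 we put $D_*=3/2$ and use Lemma 3(iii) in place of (S3).

\begin{proof}[Proof of Theorems 1 and 2]
Put $\gamma=zD/2$ and $\sigma=z(2-D)/2$, so that
\[
 z-\gamma=\gamma-z(D-1)=\sigma>0 .
\]
Choose an integer $j_0$ with $(j_0-1)(D-1)\ge2$. Next choose an integer
$I$ so large that $Iz\ge I+j_0+1$ and
\begin{equation}
 I(z-1-D+D_*)>D-1+j_0(2-D_*), \label{choice}
\end{equation}
and then an integer $J>I$ with $J\sigma\ge I\gamma$. We shall use the
scales
\[
 \rho_i=\beta^i,\qquad \beta=n^{a/(2Jz)} .
\]
Only now do we choose $\eta$ small, and then $\eps\le\eta$ smaller than
the exponent $c\eta^2$ in Lemma 3. We write $X\preceq Y$ if
$X\le n^{C\eta}Y$ for large $n$, where $C$ may now depend on $D,z,a$ but
not on $\eta$. Each of the finitely many positive powers of $\beta$
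occurring below thus outweighs all factors hidden in $\preceq$.

We work on the event of Lemma 3, and suppose that $G$ satisfies the
conditions and has at least $n^{1-\eps}$ particles. The rest of the
argument is deterministic. Lengths and masses are again in units of
$r_0$ and $m_0$.

\medskip\noindent
{\it Step 1: choice of a clock.} All radii and all distances from $G$
used after this paragraph are $O(n^{a/2+\eps})$. In DLD such radii are
admissible. In DLA we ensure this by removing from $G$ the particles
within $n^{2a/3}$ of the seed. By (S1) their mass is
$\preceq n^{2aD/3}$. This is negligible, since (S2) at $\rho=n^a$
implies $N\succeq n^{ad}\ge n^{aD}$. We also remove the particles which
are not typical. Finally we sort the remaining $x_k$ into $O(\log n)$
classes, in each of which $\Gamma_{k-1}$ is within a factor 2 of some
number $\Gamma$, and keep the largest class. We call it $G$ again. Its
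mass is $\succeq N$.

Define arrival times and fluxes by
\[
 T(x_k)=\frac{kr_0}{\Gamma m_0},\qquad
 \Phi_k(x,r)=\frac{\Gamma}{r_0}\,\omega_k(B(x,r)).
\]
Thus $\Phi$ is the expected mass arriving per unit time, and
$r\preceq\Phi_{k-1}(x_k,r)\preceq r$ for $x_k\in G$. By Lemma 3(i), the
mass arriving in a disc around a particle, counted from the arrival of
that particle, and the time integral of the flux bound each other up to
a factor 2 and an additive term $\preceq1$. We draw three consequences.

First, the surroundings of a particle of $G$ are young when it arrives.
If $p\in G$ and $q$ is {\it any} particle within distance $r\ge1$ of
$p$, then
\begin{equation}
 T(p)-T(q)\preceq r^{D-1}. \label{age}
\end{equation}
Indeed, let $q=x_j$ and $p=x_k$ with $j<k$. For $j\le i<k$,
(\ref{mono}) gives
\[
 \Phi_i(q,8r)\ge c\,\Phi_{k-1}(q,2r)\ge c\,\Phi_{k-1}(p,r)\succeq r .
\]
On the other hand, the mass which ever arrives in
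$B(q,9r)\subset B(p,10r)$ is $\preceq r^D$ by (S1).

Second, the flux stays small afterwards. If $p=x_k\in G$, and $q$ is a
particle within $3r$ of $p$ with $T(q)\ge T(p)$, then
\begin{equation}
 \mbox{mass arriving in $B(q,3r)$ within a time $\tau$ after $q$}
 \ \preceq\ r\tau+1 . \label{slow}
\end{equation}
This holds because $p\in K_{k-1}$, so that for $i\ge k$ we have by
(\ref{mono})
\[
 \Phi_i(q,4r)\le\Phi_i(p,7r)\le C\,\Phi_{k-1}(p,28r)\preceq r .
\]

Third, cut a rectangle of scale $\rho$ in (S2) into {\it slices} of
thickness $\ell\ge\rho$, perpendicular to its long side. A slice
consists of $\preceq\ell/\rho$ cells of diameter at most $\rho$. Hence
(S1) gives
\begin{equation}
 \mbox{mass of $G$ in a slice}\ \preceq\ \ell\rho^{D-1}. \label{slice}
\end{equation}

\medskip\noindent
{\it Step 2: most pieces grow quickly.} For $I\le i\le J$, assign each
$p\in G$ to a piece $P_i(p)$ which contains it, from the cover at scale
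$\rho_i$. Let $o_i(p)$ be its root. These pieces have diameter at most
$\ell_i=2n^\eps\rho_i^z$. Going downward in $i$, we discard particles of
$G$ so that the remaining ones satisfy
\begin{equation}
 T(p)-T(o_i(p))\le H_i . \label{H}
\end{equation}
By (\ref{age}), this holds for $i=J$ with
$H_J\preceq\rho_J^{z(D-1)}$.

Suppose that (\ref{H}) holds for $i+1$, and let $P$ be a piece of scale
$\rho_{i+1}$ with root $o$. Cut its rectangle into slices of thickness
$\ell_i\ge\rho_{i+1}$, numbered by $s\in\mathbb Z$ with $o$ in slice 0.
Let $t_s$ be the first arrival time of a particle of $P$ in slice $s$,
or $T(o)+H_{i+1}$ if this is smaller or if there is no such particle. A
line of descent cannot skip a slice, so
\[
 T(o)=t_0\le t_1\le t_2\le\dots\le T(o)+H_{i+1}.
\]

Take a remaining $p$ with $P_{i+1}(p)=P$, lying in a slice $s\ge2$. Its
distance from $o$ exceeds $\ell_i$, so $o\notin P_i(p)$. Both $o$ and
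$o_i(p)$ lie on the ancestral line of $p$, and the part of this line
from $o_i(p)$ to $p$ stays in $P_i(p)$. Therefore $o_i(p)$ lies between
$o$ and $p$, and belongs to $P$. It is in one of the slices
$s-1,s,s+1$, whence
\[
 T(o_i(p))\ge t_{s-1}.
\]
We also claim that
\[
 T(p)\le t_{s+1}+A_i,\qquad\mbox{with }A_i\preceq\rho_{i+1}^{D-1}.
\]
If $t_{s+1}=T(o)+H_{i+1}$, this follows from the induction hypothesis.
Otherwise, the line from $o$ to the first particle in slice $s+1$ was
complete at time $t_{s+1}$. It stays in the rectangle, so it passes
within $n^\eps\rho_{i+1}+1$ of $p$, and (\ref{age}) proves the claim.

The differences $t_{s+1}-t_{s-1}$ add up to at most $2H_{i+1}$. So at
most $2\beta^\gamma$ of them exceed $\beta^{-\gamma}H_{i+1}$. The same
argument applies to $s\le-2$. We discard the particles assigned to $P$
which lie in these exceptional slices or in those with $|s|\le1$, and we
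do this for every $P$. By (S2) and (\ref{slice}), the mass lost is
\[
 \preceq N\rho_{i+1}^{-d}\cdot\beta^\gamma\cdot\rho_i^z\rho_{i+1}^{D-1}
 =N\beta^{-\sigma}.
\]
The remaining particles satisfy (\ref{H}) with
$H_i=A_i+\beta^{-\gamma}H_{i+1}$. After $J-I$ steps, and since
$\gamma>D-1$, we arrive at
\begin{equation}
 H_I\preceq\sum_{i=I}^{J-1}\beta^{-\gamma(i-I)}\rho_{i+1}^{D-1}
 +\beta^{I\gamma-J\sigma}\preceq\rho_{I+1}^{D-1}. \label{fast}
\end{equation}

\medskip\noindent
{\it Step 3: most pieces grow next to older particles of $G$.} Put
\[
 r=\rho_{I+j_0},\qquad \tau=r^{D-1}/\beta .
\]
By the choice of $j_0$ we have $\tau\ge\beta\rho_{I+1}^{D-1}>H_I$.
Cutting up the rectangles of scale $r$, we partition $G$ into
$\preceq Nr^{-d}r^{z-1}=Nr^{-D}$ cells of diameter at most $r$. In each
cell we discard the oldest member of $G$ and all members arriving within
a time $\tau$ after it. By (\ref{slow}), the mass lost is
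\[
 \preceq Nr^{-D}(r\tau+1)\preceq N/\beta .
\]
Every remaining $p$ now has a {\it companion} $p'\in G$, the oldest
member of its cell, with
\begin{equation}
 |p'-p|\le r,\qquad T(p')<T(p)-\tau<T(o_I(p)). \label{comp}
\end{equation}

\medskip\noindent
{\it Step 4: such a piece cannot grow quickly.} The remaining mass is
still $\succeq N$. By (S2), some piece $P$ of scale $\rho_I$, with root
$o$, has a remaining mass $\succeq\rho_I^d$ assigned to it. Cut its
rectangle into slices of thickness $r$. By (\ref{slice}) this mass
occupies $\succeq\rho_I^z/r$ slices, and $\rho_I^z/r\ge\beta$.

Keep the side of $o$ with the larger number of occupied slices. Let
$p^*$ be a remaining particle assigned to $P$ in the outermost of them.
Select every second occupied slice on this side, and let
$q_1,\dots,q_M$ be the particles at which the line from $o$ to $p^*$
first enters the selected slices. Then $M\succeq\rho_I^z/r$, and
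$q_{j+1}$ is a descendant of $q_j$ at distance at least $r$.

The slice of $q_j$ has diameter at most $2r$ and contains a remaining
particle assigned to $P$. By (\ref{comp}), the companion of this
particle lies within $3r$ of $q_j$ and is older than $o$. Thus
(\ref{slow}) applies to $q_j$. Combining it with (S3), or with
Lemma 3(iii), we find
\[
 r^{D_*}\preceq r\,[T(q_{j+1})-T(q_j)]+1 .
\]
As $r^{D_*}\ge\beta$, this means $T(q_{j+1})-T(q_j)\succeq r^{D_*-1}$.
Summing over $j$ and using (\ref{fast}), we obtain
\[
 \rho_I^z\,r^{D_*-2}\preceq T(p^*)-T(o)\le H_I\preceq\rho_{I+1}^{D-1}.
\]
But by (\ref{choice}) the first expression exceeds the last by a fixed
positive power of $\beta$. For small $\eta$ this is a contradiction.
\end{proof}

We close by comparing these results with the numerical ones. To begin
with, Theorem 2 is easily confronted with data. According to
(\ref{corr}), the transverse and longitudinal correlation exponents are
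$\alpha_\perp=2-D$ and $\alpha_\parallel=\alpha_\perp/z$. A branch of
mass $m$ has width $m^{\nu_\perp}$ and length $m^{\nu_\parallel}$, with
$\nu_\perp=1/d$ and $\nu_\parallel=z/d$. In these terms the bound
$z\le D-1/2$ reads
\[
 \frac{\alpha_\perp}{\alpha_\parallel}\le\frac32-\alpha_\perp,
 \qquad\mbox{or}\qquad 4\nu_\parallel-\nu_\perp\le2 .
\]
As $z\to1$ it reduces to Kesten's value, $D\ge3/2$. The exponents
$\alpha_\perp\approx0.41$ and $\alpha_\parallel\approx0.29$ of \cite{mv}
give $1.41$ on the left and $1.09$ on the right. They therefore cannot
be the asymptotic exponents of a self-affine cluster, even on the square
lattice where they were measured.

Next, Theorem 1 disposes of the remaining range $1<z\le D-1/2$ by means
of (S3). A finished cluster could have such an exponent only if its
branches, while growing, were lighter by a power than finished branches
of the same length. We do not exclude this, but it would not be
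self-affine growth with one set of exponents. Since $r_0$ is arbitrary,
Theorem 1 also forbids a crossover from round branches to self-affine
fractal ones at large scales, about which the last step of a walker
gives no information.

Lastly, the absence of self-affinity is weaker than rotational
invariance. We have not shown that the sticking angle becomes uniformly
distributed, nor computed the exponent measured in \cite{hg}. Neither
have we shown that DLA is a fractal. The theorems say nothing about a
cluster of positive density, and excluding this remains an open problem
\cite{dj}. They do show that if DLA is a fractal obeying the scaling
laws (S1)--(S3), then the width and the length of its branches scale
with the same exponent.

\end{document}
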